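\documentclass[11pt]{article}
\usepackage{geometry,times,amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Least-Squares Identification of Stable Linear Systems\\
An Elementary Proof of the Optimal Sample Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the sample complexity bound of Jedra
and Proutiere for the Ordinary Least Squares (OLS) estimator of a stable linear
system, under the original assumptions. The estimation error is read off a
single random matrix, whose norm we control with a scalar Taylor estimate, a
Cholesky factorization and one net. The proof needs no self-normalized process,
decoupling or Gaussian comparison, and the only tail bound it takes for granted
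is Markov's inequality.
\end{abstract}

\section{Introduction}

Consider the linear time-invariant system
\begin{equation}\label{eq:sys}
x_0=0,\qquad x_{s+1}=Ax_s+\eta_{s+1}\quad(s\ge0),
\end{equation}
where $A\in\R^{d\times d}$ is an unknown stable matrix and the noise is
isotropic and sub-gaussian. How long must one trajectory be for the OLS
estimator to lie within $\varepsilon$ of $A$ with probability $1-\delta$? Jedra
and Proutiere \cite{JP20} proved that, for small $\varepsilon$, it suffices that
the smallest eigenvalue of $\E\sum_{s\le t}x_sx_s^\top$ be of order
$\varepsilon^{-2}(\log(1/\delta)+d)$. For small $\varepsilon$ and $\delta$, this
agrees up to constants with the lower bounds of \cite{SMTJR18,JP19}.

Their proof draws on two separate theories. The Hanson--Wright inequality
controls the Gram matrix of the states, and the theory of self-normalized
processes controls the correlation between the states and the noise. We prove
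the same theorem without quoting either, by means of two observations.
(i)~Once suitably scaled, the Gram matrix and the correlation are blocks of one
symmetric matrix, and a single bound on its norm gives the theorem.
(ii)~The quadratic forms in the noise that determine this norm can be integrated
one coordinate at a time. Indeed, if $I-W=R^\top R$ with $R$ triangular, then
\[
\xi^\top W\xi=\sum_i\big[\xi_i^2-(R\xi)_i^2\big],
\]
and each term involves only one coordinate that the following terms do not.

\medskip\noindent
{\bf Notations.} We write $\|\cdot\|$ for the Euclidean and operator norms,
$\|\cdot\|_F$ for the Frobenius norm, and $S^{m-1}$ for the unit sphere of
$\R^m$. A real random variable $z$ has $\psi_2$-norm at most $K$ when
$\E e^{z^2/K^2}\le2$. The horizon $t\ge1$ is fixed. The $t\times d$ matrices $X$
and $E$ have rows $x_1^\top,\dots,x_t^\top$ and
$\eta_2^\top,\dots,\eta_{t+1}^\top$, respectively. The vector $\xi\in\R^n$, with
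$n=(t+1)d$, stacks $\eta_1,\dots,\eta_{t+1}$.

\section{Related work}

Following Sarkar and Rakhlin \cite{SR19}, the authors of \cite{JP20} bound the
error by $\|E^\top X(X^\top X)^{-1/2}\|\,\|(X^\top X)^{-1/2}\|$. For the second
factor they use the Hanson--Wright inequality \cite{RV13} and a net. For the
first they regularize $X^\top X$, apply the self-normalized bound of \cite{APS11}
(which rests on the method of mixtures) over another net, and estimate a random
determinant. The streamlined account in the tutorial \cite{Z23} is built on the
same two tools. We keep from \cite{JP20} the whitening of $X$ and the idea of
viewing its Gram matrix as a family of quadratic forms in the noise. The whole
treatment of the first factor disappears.

Treating the correlation $E^\top X$ through quadratic forms is not new. Basu and
Michailidis \cite{BM15} do so for stationary Gaussian processes, and
\cite{BLM19} deduces operator norm bounds with a net; see also \cite{ZR18} for
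quadratic forms of sub-gaussian autoregressions. The bounds of
\cite{BM15,BLM19} rely on the Hanson--Wright inequality and are expressed
through extreme values of the spectral density. Zhou and Tu \cite{ZT26} also
depart from the above factorization, using a second-order expansion and
non-commutative Burkholder inequalities. They obtain finer instance-dependent
rates, with polylogarithmic factors in $d$ for the operator norm.

Lemma \ref{lem:chaos} below is an inequality of Hanson--Wright type, and what we
contribute is its proof. The standard argument \cite{RV13} separates the
diagonal, decouples the rest, and compares it with a Gaussian form. Ziemann
\cite{Z25} removes the decoupling by replacing the coordinates with Gaussians one
at a time. He still has to compute with the Gaussian form, bound the diagonal
separately, and recombine the two parts. Sk\'orski \cite{S26} obtains sharp
constants when the variance proxy equals the variance, from a scalar estimate
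akin to our Lemma \ref{lem:scalar} followed by a Gaussian comparison. For
positive semidefinite forms there is a short Gaussian argument \cite{HKZ12}, but
it gives only the upper tail. The Cholesky factorization handles the diagonal,
the off-diagonal part and both tails together. It is the device behind the
classical prediction-error decomposition of a Gaussian likelihood \cite{S65}; we
do not know of an earlier use of it to prove such an inequality.

\section{Main result}

As in \cite{JP20}, the noise vectors in \eqref{eq:sys} are i.i.d., and their
coordinates are independent, with mean zero, variance one, and $\psi_2$-norm at
most $K$. The OLS estimator is
\[
A_t=\Big(\sum_{s=1}^t x_{s+1}x_s^\top\Big)\Big(\sum_{s=1}^t x_sx_s^\top\Big)^{\dagger},
\]
so that $A_t-A=E^\top X(X^\top X)^{-1}$ whenever $X^\top X$ is invertible.

Let $\Gamma_s(A)=\sum_{k=0}^sA^k(A^k)^\top$, and let $\Gamma$ be the
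$td\times td$ block Toeplitz matrix whose $(i,j)$ block is $A^{i-j}$ for
$i\ge j$ and zero otherwise. Summing over its block diagonals gives
$\|\Gamma\|\le\sum_{k\ge0}\|A^k\|$, which is finite for stable $A$.

\begin{theorem}[{\cite[Theorem 1]{JP20}}]\label{th:main}
Let $\varepsilon>0$ and $0<\delta<1$. If
\begin{equation}\label{eq:cond}
\lambda_{\min}\Big(\sum_{s=0}^{t-1}\Gamma_s(A)\Big)\ge
c'K^4\max\Big\{\frac1{\varepsilon^2},\|\Gamma\|^2\Big\}\Big(\log\frac1\delta+d\Big),
\end{equation}
then $\P(\|A_t-A\|>\varepsilon)<\delta$. The constant $c'$ is universal; one may
take $c'=2^{17}$.
\end{theorem}

\section{Joint Concentration of the Covariates and the Noise}

Since $x_s=\sum_{k=1}^sA^{s-k}\eta_k$, the matrix $\Gamma$ maps the stack of
$\eta_1,\dots,\eta_t$ to the stack of $x_1,\dots,x_t$. The same formula gives
$\E[X^\top X]=\sum_{s=0}^{t-1}\Gamma_s(A)\succeq tI_d$ and $\E[E^\top X]=0$. Set
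\[
M=\Big(\sum_{s=0}^{t-1}\Gamma_s(A)\Big)^{-1/2},\qquad Y=XM,\qquad
\gamma=\|M\|\,\|\Gamma\|,\qquad \theta=\frac1{32K^4},
\]
and consider the symmetric $2d\times2d$ matrix
\[
H=\begin{bmatrix}Y^\top Y-I_d&\gamma Y^\top E\\ \gamma E^\top Y&0\end{bmatrix},
\qquad\text{for which }\E H=0.
\]

\begin{theorem}\label{th:H}
For $0<\rho\le1$,
\[
\P(\|H\|>\rho)\le2\cdot81^d\exp\Big(-\frac{\theta\rho^2}{144\gamma^2}\Big).
\]
\end{theorem}

The probabilistic content of Theorem \ref{th:H} lies in the next lemma. We prove
the lemma first, then recall the net argument and deduce the theorem.

\begin{lemma}\label{lem:chaos}
If $W\in\R^{n\times n}$ and $\|W\|\le1/2$, then
\[
\E\exp\big(\theta(\xi^\top W\xi-\tr W)\big)\le\exp\big(\theta\|W\|_F^2\big).
\]
\end{lemma}

\subsection{Quadratic Forms and the Cholesky Factorization}

For a standard Gaussian $z$ and $r>0$, a change of variables gives
$\E\exp(\frac12[z^2-(rz+b)^2])=1/r$, whatever the shift $b$. With $\theta$ in
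place of $\frac12$, this survives as an inequality for sub-gaussian variables.

\begin{lemma}\label{lem:scalar}
Suppose that $\E z=0$, $\E z^2=1$ and $\E e^{z^2/K^2}\le2$. For $0<r\le\sqrt2$
and $b\in\R$,
\[
\E\exp\big(\theta[z^2-(rz+b)^2]\big)\le r^{-2\theta}.
\]
\end{lemma}

\begin{proof}
Put $y=z^2/K^2$. From $1+\E y\le\E e^y\le2$ we get $K\ge1$. Hence
$z^4+4z^2\le K^4(y^2+4y)\le8K^4e^{y/2}$ and $3\theta z^2\le y/2$, so that
\begin{equation}\label{eq:theta}
\theta\,\E\big[(z^4+4z^2)e^{3\theta z^2}\big]\le\tfrac12.
\end{equation}
Write $z^2-(rz+b)^2=U-b^2$, where $U=az^2-2rbz$ and $a=1-r^2\in[-1,1)$. Then
\[
\E U=a,\qquad U\le3z^2+\tfrac12b^2,\qquad U^2\le(a^2+2b^2)(z^4+4z^2),
\]
the second by $-2rbz\le2r^2z^2+b^2/2$ and the third by Cauchy--Schwarz. Apply
Taylor's bound $e^x\le1+x+\frac12x^2e^{\max(x,0)}$ to $x=\theta U$, and use
\eqref{eq:theta} and $1+\theta a\ge0$:
\[
\E e^{\theta U}
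\le1+\theta a+\tfrac\theta4(a^2+2b^2)e^{\theta b^2/2}
\le e^{\theta b^2/2}\Big(1+\theta a+\tfrac\theta4(a^2+2b^2)\Big)
\le e^{\theta(b^2+a+a^2/4)}.
\]
Finally, $a+a^2/4\le-\log(1-a)=-2\log r$. Indeed, the function
$-\log(1-a)-a-a^2/4$ vanishes at $0$, and its derivative
$\frac{a(1+a)}{2(1-a)}$ has the sign of $a$ on $(-1,1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chaos}]
We may assume that $W$ is symmetric, since passing to $(W+W^\top)/2$ preserves
the form and the trace and increases neither norm. Write $I_n-W=R^\top R$, where
$R$ is upper triangular with diagonal entries $r_i>0$. Then
$r_i^2\le1-W_{ii}\le2$, and
\[
\xi^\top W\xi=\|\xi\|^2-\|R\xi\|^2=\sum_{i=1}^n\big[\xi_i^2-(r_i\xi_i+b_i)^2\big],
\qquad b_i=\sum_{j>i}R_{ij}\xi_j.
\]
The coordinate $\xi_i$ appears neither in $b_i$ nor in any later term.
Integrating $\xi_1,\xi_2,\dots,\xi_n$ in turn with Lemma \ref{lem:scalar}
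therefore gives
\[
\E e^{\theta\xi^\top W\xi}\le\prod_{i=1}^nr_i^{-2\theta}=\det(I_n-W)^{-\theta}
\le e^{\theta(\tr W+\|W\|_F^2)}.
\]
The last step applies $-\log(1-x)\le x+x^2$, valid for $|x|\le1/2$, to the
eigenvalues of $W$.
\end{proof}

\subsection{The net argument}

This step is standard \cite[Chapter 4]{V18}. Let $\mathcal N$ be a maximal
subset of $S^{2d-1}$ with pairwise distances greater than $1/4$. The balls of
radius $1/8$ around its points are disjoint and lie in a ball of radius $9/8$,
so $|\mathcal N|\le9^{2d}=81^d$. Take a unit vector $w_0$ with
$|w_0^\top Hw_0|=\|H\|$. By maximality, some $w\in\mathcal N$ is within $1/4$ of
$w_0$, and then $|w_0^\top Hw_0-w^\top Hw|\le\|H\|/2$. Thus
\begin{equation}\label{eq:net}
\|H\|\le2\max_{w\in\mathcal N}|w^\top Hw|.
\end{equation}

\subsection{Proof of Theorem \ref{th:H}}

\noindent{\bf Step 1} (A quadratic form in the noise)
Fix $w=(u,v)\in S^{2d-1}$, with $u,v\in\R^d$. The vectors $Yu$ and $Ev$ are
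linear functions of $\xi$, say $Yu=B\xi$ and $Ev=C\xi$ with $B,C$ deterministic.
For every value of $\xi$ in $\R^n$,
\[
\|Yu\|\le\|X\|_F\|M\|\le\gamma\|\xi\|,\qquad \|Ev\|\le\|E\|_F\le\|\xi\|.
\]
So $\|B\|\le\gamma$ and $\|C\|\le1$, while
$\|B\|_F^2=\E\|Yu\|^2=\|u\|^2\le1$. The matrix $W=B^\top(B+2\gamma C)$ therefore
satisfies
\[
\|W\|\le3\gamma^2,\qquad\|W\|_F\le3\gamma.
\]
Moreover $w^\top Hw=\xi^\top W\xi-\|u\|^2$. This has mean zero, so it equals
$\xi^\top W\xi-\tr W$.

\medskip\noindent{\bf Step 2} (Markov's inequality and a union bound)
Let $\lambda=\rho/(36\gamma^2)$, so that $\|\lambda W\|\le\rho/12\le1/2$.
Markov's inequality and Lemma \ref{lem:chaos}, applied to $\pm\lambda W$, give
\[
\P\big(|w^\top Hw|>\rho/2\big)
\le2\exp\Big(-\frac{\theta\lambda\rho}2+9\theta\lambda^2\gamma^2\Big)
=2\exp\Big(-\frac{\theta\rho^2}{144\gamma^2}\Big).
\]
Sum over $w\in\mathcal N$ and use \eqref{eq:net}.\qed

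\section{Proof of Theorem \ref{th:main}}

Let $\rho=\frac12\min\{1,\varepsilon\|\Gamma\|\}$, and suppose that
$\|H\|\le\rho$. Each block of $H$ then has norm at most $\rho$, so
$Y^\top Y\succeq\frac12I_d$ and $\|E^\top Y\|\le\rho/\gamma$. In particular
$X^\top X$ is invertible, and
\[
\|A_t-A\|=\|E^\top Y(Y^\top Y)^{-1}M\|\le\frac{2\rho\|M\|}\gamma
=\frac{2\rho}{\|\Gamma\|}\le\varepsilon.
\]
The left-hand side of \eqref{eq:cond} is $\|M\|^{-2}$. With $c'=2^{17}$, that
condition gives
\[
\frac{\theta\rho^2}{144\gamma^2}
=\frac{\theta\,\|M\|^{-2}}{576\max\{\varepsilon^{-2},\|\Gamma\|^2\}}
\ge7\Big(\log\frac1\delta+d\Big).
\]
By Theorem \ref{th:H},
$\P(\|A_t-A\|>\varepsilon)\le\P(\|H\|>\rho)\le2\cdot81^de^{-7d}\delta^7<\delta$.\qed

\begin{thebibliography}{99}\small

\bibitem{JP20} Y.~Jedra and A.~Proutiere, ``Finite-time identification of stable
linear systems: Optimality of the least-squares estimator,'' in \emph{IEEE
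Conference on Decision and Control}, 2020.

\bibitem{SMTJR18} M.~Simchowitz, H.~Mania, S.~Tu, M.~I. Jordan, and B.~Recht,
``Learning without mixing: Towards a sharp analysis of linear system
identification,'' in \emph{Conference on Learning Theory}, 2018.

\bibitem{JP19} Y.~Jedra and A.~Proutiere, ``Sample complexity lower bounds for
linear system identification,'' in \emph{IEEE Conference on Decision and
Control}, 2019.

\bibitem{SR19} T.~Sarkar and A.~Rakhlin, ``Near optimal finite time
identification of arbitrary linear dynamical systems,'' in \emph{International
Conference on Machine Learning}, 2019.

\bibitem{RV13} M.~Rudelson and R.~Vershynin, ``Hanson--Wright inequality and
sub-gaussian concentration,'' \emph{Electron. Commun. Probab.}, vol.~18, no.~82,
2013.

\bibitem{APS11} Y.~Abbasi-Yadkori, D.~P\'al, and C.~Szepesv\'ari, ``Improved
algorithms for linear stochastic bandits,'' in \emph{Advances in Neural
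Information Processing Systems}, 2011.

\bibitem{Z23} I.~Ziemann, A.~Tsiamis, B.~Lee, Y.~Jedra, N.~Matni, and G.~J.
Pappas, ``A tutorial on the non-asymptotic theory of system identification,''
arXiv:2309.03873.

\bibitem{BM15} S.~Basu and G.~Michailidis, ``Regularized estimation in sparse
high-dimensional time series models,'' \emph{Ann. Statist.}, vol.~43, 2015.

\bibitem{BLM19} S.~Basu, X.~Li, and G.~Michailidis, ``Low rank and structured
modeling of high-dimensional vector autoregressions,'' arXiv:1812.03568.

\bibitem{ZR18} L.~Zheng and G.~Raskutti, ``Testing for high-dimensional network
parameters in auto-regressive models,'' arXiv:1812.03659.

\bibitem{ZT26} Y.~Zhou and S.~Tu, ``CLT-optimal parameter error bounds for
linear system identification,'' arXiv:2604.21270.

\bibitem{Z25} I.~Ziemann, ``An elementary proof of the Hanson--Wright
inequality,'' arXiv:2509.00881.

\bibitem{S26} M.~Sk\'orski, ``A sharp Hanson--Wright inequality by diagonal
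tilting,'' arXiv:2612.51047.

\bibitem{HKZ12} D.~Hsu, S.~M. Kakade, and T.~Zhang, ``A tail inequality for
quadratic forms of subgaussian random vectors,'' \emph{Electron. Commun.
Probab.}, vol.~17, no.~52, 2012.

\bibitem{S65} F.~C. Schweppe, ``Evaluation of likelihood functions for Gaussian
signals,'' \emph{IEEE Trans. Inform. Theory}, vol.~11, 1965.

\bibitem{V18} R.~Vershynin, \emph{High-Dimensional Probability}. Cambridge
University Press, 2018.

\bibitem{JLPY20} H.~Jeong, X.~Li, Y.~Plan, and \"O.~Y{\i}lmaz, ``Sub-Gaussian
matrices on sets: Optimal tail dependence and applications,'' arXiv:2001.10631.

\end{thebibliography}

\appendix
\section{Two by-products of the proof}

The proof of Theorem \ref{th:main} does not use this appendix.

\medskip\noindent{\bf Martingale noise.}
Theorem \ref{th:main} remains true without independence if each coordinate
$\xi_i$ satisfies the three hypotheses of Lemma \ref{lem:scalar} conditionally
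on $\xi_1,\dots,\xi_{i-1}$. In the proof of Lemma \ref{lem:chaos}, reverse the
order of the coordinates before factorizing, so that the latest one is
integrated first, and apply Lemma \ref{lem:scalar} conditionally. The remaining
steps use only $\E\xi\xi^\top=I_n$, which still holds.

\medskip\noindent{\bf Dependence on $K$.}
The factor $K^4$ in \eqref{eq:cond} can be replaced by $K^2\log_2(2K^2)$, the
order obtained for the Hanson--Wright inequality in \cite{JLPY20}. Theorem
\ref{th:H} uses the value of $\theta$ only through \eqref{eq:theta} and
$\theta\le1$, so it suffices to check \eqref{eq:theta} for
$\theta=1/(16K^2\log_2(2K^2))$. As $\theta\le1/16$, we have
$\theta(z^2+4)\le\frac14e^{4\theta z^2}$. Let $y=z^2/K^2$ and
$p=14\theta K^2\le1$. Jensen's inequality for the probability measure
$z^2\,d\P$, together with $y\le e^{y/2}$, bounds the left-hand side of
\eqref{eq:theta} by
\[
\tfrac14\E\big[z^2e^{py/2}\big]\le\tfrac14\big(\E[z^2e^{y/2}]\big)^p
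\le\tfrac14(2K^2)^p\le\tfrac12.
\]
For comparison, the theorem in \cite{JP20} is stated with $K^4$, and its proof
yields $K^4$ in front of $\|\Gamma\|^2$ and $K^2$ in front of
$\varepsilon^{-2}$.

\end{document}
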